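\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The erasure threshold of the color code, and absence of percolation
below $1/2$ in bivariate bicycle codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Harris--Kesten theorem, the toric code tolerates the random loss of any
fraction $p<1/2$ of its qubits. The same value is expected for other self-dual
planar quantum codes. For these codes, however, the relevant notion of
connection is linear dependence, and arguments based on paths do not apply.

We prove that the erasure threshold of the honeycomb color code on the
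$L\times L$ torus is exactly $1/2$, and that its threshold under measurements in
uniformly random Pauli bases is exactly $1$. Both proofs combine a
sharp-threshold inequality with the symmetries of the logical operators.

We also prove an analog of the inequality $p_c+p_c^*\geq1$ for every bivariate
bicycle code on the infinite plane whose two polynomials are coprime. This class
contains the toric code, the color code and the family of the gross code. It
follows that for $p<1/2$ all homological clusters are finite, and that every check
is a factor of a finite product of checks avoiding the lost qubits. This proof uses
no rotation or reflection symmetry of the code.
\end{abstract}

\section{Introduction}

The critical probability of bond percolation on the square lattice is $1/2$.
Harris \cite{Ha} proved the lower bound in 1960, and Kesten \cite{Ke} proved the
upper bound twenty years later. Stace, Barrett and Doherty \cite{SBD} observed
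that this is also a theorem about quantum memories. Suppose that each qubit of the
toric code is lost with probability $p$, and that we know which qubits were lost.
For $p<1/2$ the damaged checks can be multiplied into finite `superchecks' which
avoid the lost qubits. On a large torus the encoded state can then be recovered
with high probability. By the no-cloning principle no code can tolerate
$p>1/2$ \cite{BDS}.

The reduction to percolation works because a qubit of the toric code lies in two
checks of each type, so that it can be viewed as an edge. In the color code
\cite{BM}, and in the bivariate bicycle codes of \cite{BCG}, a qubit lies in
three. The question is then whether a given vector belongs to the span of a random
set of columns of a matrix. Loss in color codes was studied by Vodola, Amaro and
their coauthors \cite{VAMM,ABVM}. Recently Watanabe, Sasamoto, Han and Trebst
\cite{WSHT} defined clusters for this `homological percolation' and simulated the
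honeycomb color code on tori with more than a million qubits. They found the
threshold $0.5000(1)$ and a correlation length exponent near $1.207$, as opposed
to $4/3$ for ordinary percolation. So the model appears to lie in a different
universality class. For bivariate bicycle codes, simulations in \cite{Pa} also give a
threshold close to $1/2$.

The value $1/2$ is suggested by self-duality. It is derived in \cite{WSHT} under
the assumption that there is a single sharp transition. Uniqueness of the
transition is likewise assumed in the study of self-dual codes by English et al.\
\cite{ELW}. Such an assumption is the analog of what Harris and Kesten had to
prove, and it can fail. For example, a toric code on the triangular lattice,
together with one on the hexagonal lattice, forms a self-dual code with threshold
about $0.347$.

We remove the assumption for the honeycomb color code on the torus
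(Theorem \ref{thm:erasure}). We also treat random measurements. Lee and Yoshida
\cite{LY} argued that for many codes, uncertainty about which logical operator
gets measured forces the threshold to be $1$. Theorem \ref{thm:measure} proves
this for the color code, with a polynomial error bound. Finally,
Theorem \ref{thm:plane} gives a Harris-type lower bound for all bivariate bicycle
codes in the plane with coprime polynomials. To our knowledge, neither the value
$1/2$ for the color code nor this lower bound has been proved before.

\smallskip\noindent
The proofs have the following ingredients.

\noindent
(a) The influence inequality of Bourgain, Kahn, Kalai, Katznelson and Linial
\cite{BKKKL}, used in the manner of Friedgut and Kalai \cite{FK}. Such
inequalities were applied to percolation on a torus in \cite{BR} and to erasure
codes in \cite{KKM}. The idea of combining them with duality and an irreducible
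action on homology is due to Duncan, Kahle and Schweinhart \cite{DKS}, who used it
for plaquette percolation in characteristic other than $2$. Our
Theorem \ref{thm:erasure} follows their strategy. It works over $\F_2$ because of
the three-fold symmetries of the color code.

\noindent
(b) A form of uniqueness of the infinite cluster, valid for almost every $p$. It
comes from comparing ranks with free and with wired boundary conditions, in the
spirit of \cite{AKN} and of the area theorem of coding theory \cite{AKB}.

\noindent
(c) A non-coexistence argument, which is the main new step. For ordinary
percolation there are arguments of Zhang (see \cite{Gr}) and of Sheffield
\cite{Sh} (see also \cite{DRT}). They use that a path leaves a box through one of
its sides, and that paths separate the plane. Here a connection may branch and
leave through all sides at once. Instead we show that a certain winding number of
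a long connection is almost deterministic. We then move one end of the connection
once around the origin and obtain a contradiction.

\smallskip\noindent
{\bf Remark.} We do not prove that the color code has an infinite homological
cluster for every $p>1/2$, nor do we decide what happens in the plane at $p=1/2$.
We also do not determine the threshold on the torus for general bivariate bicycle
codes, or for color codes with boundary.

\smallskip
Section 2 contains the definitions and the results, and Section 3 the lemmas.
The two theorems about the torus are proved in Section 4, and the theorem about the
plane in Section 5.

\section{Statement of the results}

\subsection{Notation and set-up}

{\bf Bivariate bicycle codes.} We use the polynomial notation of \cite{Haah}. Let
$S=\F_2[x^{\pm1},y^{\pm1}]$. We identify monomials with points of $\Z^2$, and $S$
with the finitely supported functions $\Z^2\to\F_2$. Multiplication by an element
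of $S$ also makes sense for arbitrary functions $\Z^2\to\F_2$. We write $\ct(f)$ for
the constant term of $f$.

Fix $a,b\in S$ without a common non-unit factor, such that the ideal $J=(a,b)$ is
not all of $S$. Then $S/J$ is a finite non-zero ring. Its elements are called
{\it charges}.

The set of {\it qubits} is $Q=\Z^2\times\{1,2\}$. A {\it chain} is a function
$z:Q\to\F_2$, written as a pair $(z_1,z_2)$. It is {\it finite} if its support is
finite, and it is {\it in} $E\subset Q$ if its support is contained in $E$. A qubit
is identified with its indicator function. For a chain $z$ and $\psi\in S$ put
$$\partial z=az_1+bz_2,\qquad d\psi=(b\psi,a\psi).$$
Then $\partial d=0$. A chain with $\partial z=0$ is a {\it cycle}. The code has an
$X$-check and a $Z$-check for each $u\in\Z^2$. The first acts on the qubits $q$
with $(\partial q)(u)=1$, and the second acts on the support of $du$. The
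permutation $\iota$ of $Q$ given by
$$\iota(u,1)=(-u,2),\qquad \iota(u,2)=(-u,1)$$
exchanges the two families. So it suffices to discuss $X$-checks, which we simply
call {\it checks}.

Under $P_p$, each qubit belongs to the {\it erased set} $E$ with probability $p$,
independently. Define
\begin{align*}
R(E)&=\{\partial z: z\text{ is a finite chain in }E\},\\
R^\infty(E)&=S\cap\{\partial z: z\text{ is a chain in }E\}.
\end{align*}
Thus $s\in R^\infty(E)$ means that the syndrome $s$ can be produced on the erased
qubits if we may send charge to infinity. For $s\in S$ let
$$p_c(s)=\inf\{p:P_p(s\in R^\infty(E))>0\},$$
with $\inf\emptyset=1$. Following \cite{WSHT}, the {\it homological cluster} of a
check $u$ is the set of checks $v$ with $u+v\in R(E)$, the sum being taken in $S$.

A {\it supercheck} is a finite set of checks whose product acts on no erased qubit.
By compactness, $\partial z=s$ has a solution in $E$ if and only if every finite
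subsystem of these equations has one. Hence $\{s\in R^\infty(E)\}$ is a closed
event, and by linear algebra
\begin{equation}\label{eq:super}
s\notin R^\infty(E)\iff
\text{some supercheck $\Phi$ has }\textstyle\sum_{u\in\Phi}s(u)=1.
\end{equation}

\medskip\noindent
{\bf The color code.} This is the case $a=1+x+y$, $b=1+x^{-1}+y^{-1}$. The checks
are the vertices of the triangular lattice, and the qubits are its triangles. The
map $\partial$ sends a triangle to the sum of its three vertices, and $d$ is its
transpose. The vertices have a proper coloring with three colors.

Let $L$ be a multiple of $3$, and consider this code on the torus $\Z^2/L\Z^2$. It
has $n=2L^2$ qubits. Write $\mathcal Z=\ker\partial$ and
$\mathcal B=\operatorname{im}d$. Then $\mathcal B=\mathcal Z^\perp$ for the dot
product, which therefore induces a non-degenerate form on
$$V=\mathcal Z/\mathcal B .$$
This space has dimension $4$. Let $U(E)\subset V$ be the subspace of classes that
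contain a cycle in $E$. The erasure of $E$ is correctable if and only if $U(E)=0$.
If $U(E)=V$, the remaining qubits carry no information about the encoded state.

In the {\it measurement model}, each qubit is measured with probability $p$, in a
basis chosen uniformly from $X,Y,Z$, all choices being independent. We write
$\tilde P_p$ for this law. Identify $X,Y,Z$ with the non-zero vectors of $\F_2^2$.
Modulo phases, the operators commuting with all checks of both types form
$\F_2^2\otimes\mathcal Z$, and the stabilizer group is $\F_2^2\otimes\mathcal B$.
So the logical operators form the $8$-dimensional space
$\tilde V=\F_2^2\otimes V$. Let $\tilde U\subset\tilde V$ be the subspace of classes
that contain a product of measured operators. All encoded information survives if
and only if $\tilde U=0$; see \cite{LY,WSHT}.

\subsection{The main theorems and some special cases}

In the first two theorems $c>0$ is a universal constant.

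\begin{thm}\label{thm:erasure}
For the color code on the $L\times L$ torus, with $3\mid L$ and $n=2L^2$:

\noindent
(a) If $p<1/2$, then $P_p(U(E)\neq0)\leq105\,n^{-c(1/2-p)}$.

\noindent
(b) If $p>1/2$, then $P_p(U(E)\neq V)\leq105\,n^{-c(p-1/2)}$.

\noindent
In particular, the erasure threshold is $1/2$.
\end{thm}

\begin{thm}\label{thm:measure}
For the same code and every $p<1$,
$$\tilde P_p(\tilde U\neq0)\leq1785\,n^{-c(1-p)}.$$
\end{thm}

At $p=1$ all qubits are measured and the encoded state is destroyed. So the
measurement threshold is $1$. The next theorem concerns the infinite plane.

\begin{thm}\label{thm:plane}
Let $a,b$ be as in Section 2.1. If $s,s'\in S$ and $ss'\notin J$, then
$$p_c(s)+p_c(s')\geq1.$$
\end{thm}

\begin{cor}\label{cor:plane}
Let $p<1/2$. Then $P_p$-almost surely:

\noindent
(a) Every $s\in R^\infty(E)$ has $s^2\in J$. In particular, if $S/J$ has no
non-zero nilpotent element, then no non-zero charge can be sent to infinity.

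\noindent
(b) Every check belongs to a supercheck, and all homological clusters are finite.
\end{cor}

\begin{proof}
Part (a) follows by taking $s'=s$, since $S$ is countable. A monomial $u$ is a
unit, so $u^2\notin J$ and hence $u\notin R^\infty(E)$. By \eqref{eq:super}, $u$
belongs to a supercheck $\Phi$. Every element of $R(E)$ sums to $0$ over $\Phi$.
Therefore $u+v\in R(E)$ implies $v\in\Phi$.
\end{proof}

\subsubsection{Special cases}

{\bf The toric code.} Here $a=1+x$ and $b=1+y$. The event $\{1\in R^\infty(E)\}$
says that the origin is in an infinite cluster of bond percolation on $\Z^2$.
We recover the bound $p_c\geq1/2$. By Kesten's theorem, the inequality in
Theorem \ref{thm:plane} is an equality in this case.

\medskip\noindent
{\bf The color code.} Here $S/J=\F_4$, so $p_c(s)\geq1/2$ for all $s\notin J$. For
comparison, the vertices of one color form a triangular lattice whose edges
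correspond to disjoint pairs of adjacent triangles. Bond percolation on that
lattice has critical probability $2\sin(\pi/18)$ \cite{Wi}. Hence
$$1/2\leq p_c(1)\leq\sqrt{2\sin(\pi/18)}<0.59 .$$

\noindent
{\bf The family of the gross code.} Here $a=x^3+y+y^2$ and $b=y^3+x+x^2$
\cite{BCG}. These polynomials are coprime and have a common zero in
$(\F_4^*)^2$, so Corollary \ref{cor:plane} applies.

\section{Preliminaries}

Sections 3.1 and 3.2 concern the color code on the torus. Sections 3.3--3.5
concern a general pair $a,b$ in the plane.

\subsection{A sharp-threshold inequality}

Let $\Omega$ be a finite probability space in which all points have positive mass,
and let $A\subset\Omega^n$. The {\it influence} $I_q(A)$ of the coordinate $q$ is
the probability that the other coordinates do not determine whether $A$ occurs.

\begin{thm}[\cite{BKKKL}; see also \cite{Fr}]\label{thm:bkkkl}
There is a universal constant $c_0>0$ such that, for all such $\Omega$, $n$ and $A$,
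$$\max_q I_q(A)\geq c_0\,P(A)(1-P(A))\,\frac{\log n}{n}.$$
\end{thm}

Put $c=c_0/18$. The next lemma covers both erasures (one label) and measurements
(three labels).

\begin{lem}\label{lem:sharp}
Mark each qubit of the torus with probability $p$, and give each marked qubit a
uniform label from a set of size at most $3$, all independently. Let $A$ be an event
which is preserved when an unmarked qubit is marked, with any label. Suppose that
$A$ is invariant under the color-preserving translations, and let $\pi(p)$ be its
probability. If $\pi(p')\leq7/8$, then
$$\pi(p)\leq7\,n^{-c(p'-p)}\qquad\text{for all }p\leq p'.$$
\end{lem}

\begin{proof}
We may assume that $A$ is non-empty, so that $0<\pi<1$ on $(0,1)$. The derivative
$\pi'(p)$ is the sum, over all qubits $q$, of the probability of $A$ given that $q$
is marked, minus its probability given that $q$ is unmarked. Suppose that the other
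qubits do not determine $A$. Then $A$ fails when $q$ is unmarked and occurs for at
least one label. Hence $\pi'(p)\geq\frac13\sum_qI_q(A)$.

The color-preserving translations have six orbits on the qubits, each of size
$n/6$. The influences are constant on orbits, so Theorem \ref{thm:bkkkl} gives
$$\frac{d}{dp}\log\frac{\pi}{1-\pi}\geq c\log n .$$
Integrate from $p$ to $p'$ and use $\pi(p')/(1-\pi(p'))\leq7$. The cases $p=0$ and
$p'=1$ follow by continuity.
\end{proof}

\subsection{Duality and symmetry}

The following is a form of the cleaning lemma \cite{BT}.

\begin{lem}\label{lem:dual}
For every set $E$ of qubits of the torus, $U(E^c)=U(E)^\perp$.
\end{lem}

\begin{proof}
Let $K_E$ be the space of chains in $E$, so that $K_E^\perp=K_{E^c}$. Since
$\mathcal Z^\perp=\mathcal B\subset\mathcal Z$,
$$\big((\mathcal Z\cap K_E)+\mathcal B\big)^\perp
=(\mathcal B+K_{E^c})\cap\mathcal Z=\mathcal B+(\mathcal Z\cap K_{E^c}).$$
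Now pass to the quotient by $\mathcal B$.
\end{proof}

We recall the standard description of $V$ by colored strings \cite{BM}. Let $H$ be
the first homology group of the torus over $\F_2$. Let $C$ be the two-dimensional
space over $\F_2$ whose non-zero vectors are the three colors. A closed path in the
lattice of vertices of one color gives a cycle, by replacing each edge with the
corresponding pair of triangles. There is an isomorphism
$$V\cong C\otimes H$$
under which a path of color $\kappa$ and homology class $\eta$ has class
$\kappa\otimes\eta$. A symmetry of the lattice thus acts on $V$ through its actions
on $C$ and on $H$. In particular, color-preserving translations act trivially.

Let $G$ be the group generated by the translations and rotations of the lattice. Let
$\tilde G=GL_2(\F_2)\times G$. The first factor acts on $\tilde V$ by applying the
same permutation of $X,Y,Z$ at every qubit. The law of $U(E)$ is $G$-invariant, and
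the law of $\tilde U$ is $\tilde G$-invariant.

\begin{lem}\label{lem:irr}
The $G$-orbit of any non-zero vector of $V$ spans $V$. The $\tilde G$-orbit of any
non-zero vector of $\tilde V$ spans $\tilde V$.
\end{lem}

\begin{proof}
A unit translation permutes the colors cyclically. The rotation by $180$ degrees
about a vertex exchanges two colors. Both act trivially on $H$, and together they
generate $GL(C)$. The linear span of $GL(C)$ is $\End(C)$. Hence a $G$-invariant
subspace of $V$ is invariant under $\End(C)\otimes1$, and so it has the form
$C\otimes H'$ for a subspace $H'\subset H$.

The rotation by $120$ degrees about a vertex preserves the colors and permutes the
three non-zero vectors of $H$ cyclically. Thus $H'$ is $0$ or $H$.

In the same way, a $\tilde G$-invariant subspace of $\tilde V$ is invariant under
$\End(\F_2^2\otimes C)\otimes1$. So it equals $\F_2^2\otimes C\otimes H'$, and again
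$H'$ is $0$ or $H$.
\end{proof}

\subsection{Winding numbers}

We return to the plane. The ring $S$ is a unique factorization domain and $a,b$ are
coprime. Therefore every finite cycle $z$ equals $d\psi$ for a unique $\psi\in S$.
For $s'\in S$ define the {\it winding number of $z$ around $s'$} by
$$w_{s'}(z)=\ct(\psi s')\in\F_2 .$$
It is linear in $z$. For $F\subset Q$ define the dual set
$F^*=\iota(Q\setminus F)$. If $E$ has law $P_p$, then $E^*$ has law $P_{1-p}$.

\begin{lem}\label{lem:block}
If $s'\in R^\infty(F^*)$, then $w_{s'}(z)=0$ for every finite cycle $z$ in $F$.
\end{lem}

\begin{proof}
Write $z=d\psi$ and $s'=\partial z'$, with $z'$ in $F^*$. The chains $z$ and
$\iota z'$ have disjoint supports. Hence
$$0=z\cdot\iota z'=\ct(b\psi z_2')+\ct(a\psi z_1')=\ct(\psi s'). \qedhere$$
\end{proof}

Next we construct large loops with winding number $1$. Since $S/J$ is finite,
there is an $N\geq1$ such that $f=1+x^N$ and $g=1+y^N$ lie in $J$. Choose finite
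chains $h$ and $k$ with $\partial h=f$ and $\partial k=g$. They move a charge by $N$
steps, horizontally and vertically. The chain $gh+fk$ is a cycle, so
\begin{equation}\label{eq:delta}
gh+fk=d\Delta\qquad\text{for some }\Delta\in S.
\end{equation}
The following lemma is a classical fact about regular sequences. It expresses that
braiding of charges is non-degenerate.

\begin{lem}\label{lem:delta}
If $t\in S\setminus J$, then $t\Delta$ is not in the ideal $(f,g)$.
\end{lem}

\begin{proof}
Suppose that $t\Delta=\alpha f+\beta g$. Applying $d$ and using \eqref{eq:delta}
gives
$$g\,(th+d\beta)=f\,(tk+d\alpha).$$
Since $f$ and $g$ are coprime, $th+d\beta=fz$ for a finite chain $z$. Applying
$\partial$ gives $tf=f\,\partial z$. Hence $t=\partial z\in J$.
\end{proof}

For $K\geq1$ put $M=4(2K+1)$. Let $m_0,m_1,\dots,m_M=m_0$ be the points of $N\Z^2$
on the boundary of the square $[-NK,N(K+1)]^2$, in cyclic order, viewed as
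monomials. Given $s\in S$ and $1\leq j\leq M$, define a finite chain $\gamma_j$ as
follows. If the segment from $m_{j-1}$ to $m_j$ is horizontal with left end $m$,
put $\gamma_j=msh$. If it is vertical with lower end $m$, put $\gamma_j=msk$. Let
$\Gamma_j=\gamma_1+\dots+\gamma_j$ and $\Gamma_0=0$. Then
\begin{equation}\label{eq:gamma}
\partial\Gamma_j=(m_0+m_j)s ,
\end{equation}
and in particular $\Gamma_M$ is a cycle.

\begin{lem}\label{lem:loop}
If $ss'\notin J$, then there is a monomial $u$ such that $w_{us'}(\Gamma_M)=1$ for
all sufficiently large $K$.
\end{lem}

\begin{proof}
Let $\Pi=\sum_{|i|,|j|\leq K}x^{Ni}y^{Nj}$. The sums $\Pi g$ and $\Pi f$ telescope,
and we obtain
$$\Gamma_M=s\Pi\,(gh+fk)=d(s\Pi\Delta).$$
A polynomial lies in $(f,g)$ exactly when its coefficients sum to $0$ over every
coset of $N\Z^2$. By Lemma \ref{lem:delta}, there is therefore a monomial $u$ such
that the coefficients of $uss'\Delta$ sum to $1$ over $N\Z^2$. For large $K$ this
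sum equals $\ct(\Pi uss'\Delta)=w_{us'}(\Gamma_M)$.
\end{proof}

\subsection{Changing finitely many qubits}

Let $B_r=([-r,r]^2\cap\Z^2)\times\{1,2\}$, and note that $\iota B_r=B_r$. In this
subsection $0<p<1$. Suppose that $E'$ is obtained from $E$ by giving prescribed
states to a deterministic set of at most $\ell$ qubits. Then the law of $E'$ has
density at most $\min(p,1-p)^{-\ell}$ with respect to $P_p$. In particular, almost
sure properties of $E$ also hold for $E'$.

\begin{lem}\label{lem:finite}
(a) If $p>p_c(s)$, then $P_p(s\in R^\infty(E\cup B_r))\to1$ as $r\to\infty$.

\noindent
(b) For every event $A$, every $\ell$ and every $\ep>0$ there is a $\rho$ with the
following property. If $E'$ is obtained from $E$ by giving prescribed states to a
deterministic set of at most $\ell$ qubits outside $B_\rho$, then
$P_p(E'\in A)\geq P_p(A)-\ep$.
\end{lem}

\begin{proof}
(a) The events in question increase with $r$. Their union is a tail event of
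positive probability, so it has probability $1$.

(b) Given $\delta>0$, choose $\rho$ and an event $A_0$ determined by $B_\rho$ such
that $P_p(A\triangle A_0)\leq\delta$. We have $E'\in A_0$ if and only if
$E\in A_0$. Hence
$$P_p(E'\in A)\geq P_p(A)-\delta-\delta\min(p,1-p)^{-\ell}.$$
Now take $\delta$ small.
\end{proof}

\subsection{Uniqueness}

Call $p\in(0,1)$ {\it regular} if $R^\infty(E)\cap J=R(E)$ holds $P_p$-almost
surely. For the toric code this says that there is at most one infinite cluster.

\begin{lem}\label{lem:unique}
Lebesgue-almost every $p\in(0,1)$ is regular.
\end{lem}

\begin{proof}
For a qubit $q$ let
$$\delta_q(p)=P_p\big(\partial q\in R^\infty(E\setminus\{q\})\setminus
R(E\setminus\{q\})\big).$$
We first show that $\delta_q=0$ almost everywhere.

Call a check {\it interior} if it acts only on qubits of $B_r$. Let
$\phi(E)$ be the rank of the vectors $\partial q$, $q\in E\cap B_r$. Let
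$\phi^\circ(E)$ be the rank of their restrictions to the interior checks. Only
$O(r)$ non-interior checks act on $B_r$, so $0\leq\phi-\phi^\circ\leq O(r)$.

Let $q\in B_r$, and consider adding $q$ to $E\setminus\{q\}$. If
$\partial q\notin R(E\setminus\{q\})$, then $\phi$ increases by $1$. If
$\partial q=\partial z$ for a chain $z$ in $E\setminus\{q\}$, then $\phi^\circ$ does
not change, because restricting $z$ to $B_r$ does not alter $\partial z$ on the
interior checks. Thus $\phi-\phi^\circ$ increases by $1$ on the event defining
$\delta_q$. It never decreases, since a linear relation persists under
restriction. Writing $\mathbb E_p$ for expectation, we get
$$\frac{d}{dp}\,\mathbb E_p[\phi-\phi^\circ]\geq\sum_{q\in B_r}\delta_q(p).$$
Integration gives $\sum_{q\in B_r}\int_0^1\delta_q(p)\,dp=O(r)$. There are two
translation classes of qubits, and each has $(2r+1)^2$ members in $B_r$. Letting
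$r\to\infty$ shows that all these integrals vanish.

Now fix $p\in(0,1)$ with $\delta_q(p)=0$ for all $q$. By Section 3.4, almost surely
the following holds for all finite $F'\subset Q$ and all $q\notin E\cup F'$:
\begin{equation}\label{eq:wf}
\partial q\in R^\infty(E\cup F')\ \Longrightarrow\ \partial q\in R(E\cup F').
\end{equation}
Let $s\in R^\infty(E)\cap J$. Since $s\in J$, there is a finite set $F$ with
$s\in R(E\cup F)$. Take $F$ minimal.

Suppose that $F$ contains a qubit $q$, and put $F'=F\setminus\{q\}$. By minimality,
$q\notin E$ and $s\notin R(E\cup F')$, while $s+\partial q\in R(E\cup F')$. Since
$s\in R^\infty(E)$, it follows that $\partial q\in R^\infty(E\cup F')$. By
\eqref{eq:wf} we get $s\in R(E\cup F')$, a contradiction. So $F$ is empty and
$s\in R(E)$. The inclusion $R(E)\subset R^\infty(E)\cap J$ is immediate.
\end{proof}

\section{Proofs of Theorems \ref{thm:erasure} and \ref{thm:measure}}

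\begin{proof}[Proof of Theorem \ref{thm:erasure}]
Let $\alpha\in V$ be non-zero. We claim that
\begin{equation}\label{eq:78}
P_{1/2}(\alpha\in U(E))\leq7/8 .
\end{equation}
By Lemma \ref{lem:irr}, the orbit of $\alpha$ contains a basis of $V$. Each of the
four basis vectors lies in $U(E)$ with the same probability as $\alpha$. If
\eqref{eq:78} failed, a union bound would give $P_{1/2}(U(E)=V)>1/2$. At $p=1/2$ the
sets $E$ and $E^c$ have the same law, so Lemma \ref{lem:dual} would also give
$P_{1/2}(U(E)=0)>1/2$. These two events are disjoint, and the claim follows.

The event $\{\alpha\in U(E)\}$ is increasing and invariant under color-preserving
translations. By Lemma \ref{lem:sharp} with $p'=1/2$, its probability at $p<1/2$
is at most $7n^{-c(1/2-p)}$. Summing over the $15$ non-zero vectors $\alpha$
proves (a). Part (b) follows, since Lemma \ref{lem:dual} gives
$P_p(U(E)\neq V)=P_{1-p}(U(E)\neq0)$.
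\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
The measured operators act on different qubits, so they commute. Since $\tilde V$
contains anticommuting pairs, $\tilde U\neq\tilde V$ for every choice of
measurements.

Let $\alpha\in\tilde V$ be non-zero. By Lemma \ref{lem:irr}, its orbit contains a
basis of $\tilde V$. At least one of these eight vectors is always missing from
$\tilde U$. By symmetry, $\tilde P_1(\alpha\in\tilde U)\leq7/8$.

The event $\{\alpha\in\tilde U\}$ is preserved when a further qubit is measured, in
any basis. It is also invariant under color-preserving translations. Apply
Lemma \ref{lem:sharp} with $p'=1$, and sum over the $255$ non-zero vectors $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

Suppose that $ss'\notin J$ and $p_c(s)+p_c(s')<1$. By Lemma \ref{lem:unique} we can
fix a regular $p$ with
$$p>p_c(s),\qquad 1-p>p_c(s').$$
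Multiplying $s'$ by a monomial does not change $p_c(s')$. So, by
Lemma \ref{lem:loop}, we may assume that $w=w_{s'}$ satisfies
\begin{equation}\label{eq:one}
w(\Gamma_M)=1\qquad\text{for all large }K.
\end{equation}
Write $P=P_p$ and put $\ep=1/100$.

\medskip\noindent
{\it Choice of the scales.} Choose $r$ so large that $sh$ and $sk$ are chains in
$B_r$, and that the events
$$A=\{s\in R^\infty(E\cup B_r)\},\qquad
A'=\{s'\in R^\infty((E\setminus B_r)^*)\}$$
both have probability at least $1-\ep$. This is possible by
Lemma \ref{lem:finite}(a), because $(E\setminus B_r)^*=E^*\cup B_r$.

Let $\rho\geq r$ be large enough for Lemma \ref{lem:finite}(b) to apply to both $A$
and $A'$, with $\ell=3|B_r|$. Then take $K$ so large that \eqref{eq:one} holds and
that all the translates $m_jB_r$ and $m_j^{-1}B_r$ lie outside $B_\rho$. Put
$$D_j=m_jB_r,\qquad E_0=E\setminus B_r .$$
Note that $\gamma_{j+1}$ is a chain in $D_j\cup D_{j+1}$.

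We record two estimates. First, the set $E\setminus m_j^{-1}B_r$ belongs to $A$ with
probability at least $1-2\ep$. Translating by $m_j$ gives
\begin{equation}\label{eq:est1}
P\big(m_js\in R^\infty(E_0\cup D_j)\big)\geq1-2\ep,\qquad 0\leq j\leq M .
\end{equation}
Second, the set $E\cup D_0\cup D_j\cup D_{j+1}$ belongs to $A'$ with probability at
least $1-2\ep$. Let $W_j$ be the event that there is a finite cycle $z$ in
$E_0\cup D_0\cup D_j\cup D_{j+1}$ with $w(z)=1$. By Lemma \ref{lem:block},
\begin{equation}\label{eq:est2}
P(W_j)\leq2\ep,\qquad 0\leq j<M .
\end{equation}

\medskip\noindent
{\it Two kinds of connection.} For $0\leq j\leq M$ and $i\in\{0,1\}$, let $A_j^i$ be
the event that there is a finite chain $z$ in $E_0\cup D_0\cup D_j$ with
$$\partial z=(m_0+m_j)s\qquad\text{and}\qquad w(z+\Gamma_j)=i .$$
By \eqref{eq:gamma}, $z+\Gamma_j$ is a cycle, so this makes sense. The events
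$A_j^i$ are increasing in $E$.

By \eqref{eq:est1}, with probability at least $1-4\ep$ the syndrome $(m_0+m_j)s$
lies in $R^\infty(E_0\cup D_0\cup D_j)$. It lies in $J$ by \eqref{eq:gamma}. The set
$E_0\cup D_0\cup D_j$ is obtained from $E$ by prescribing finitely many qubits, and
$p$ is regular. So on this event the syndrome almost surely lies in
$R(E_0\cup D_0\cup D_j)$. Therefore
\begin{equation}\label{eq:either}
P(A_j^0)+P(A_j^1)\geq1-4\ep .
\end{equation}

Suppose that $A_j^0$ and $A_{j+1}^1$ both occur, with chains $z$ and $z'$. Then
$$z+z'+\gamma_{j+1}=(z+\Gamma_j)+(z'+\Gamma_{j+1})$$
is a finite cycle in $E_0\cup D_0\cup D_j\cup D_{j+1}$ with winding number $1$. Thus
$W_j$ occurs. Increasing events are positively correlated under a product measure
\cite{Ha}. Together with \eqref{eq:est2} this gives
\begin{equation}\label{eq:notboth}
P(A_j^0)\,P(A_{j+1}^1)\leq P(A_j^0\cap A_{j+1}^1)\leq2\ep .
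\end{equation}

\medskip\noindent
{\it Going around the origin.} We show by induction that $P(A_j^0)\geq1/2$ for all
$0\leq j\leq M$. The event $A_0^0$ always occurs, with $z=0$. If
$P(A_j^0)\geq1/2$, then $P(A_{j+1}^1)\leq4\ep$ by \eqref{eq:notboth}. By
\eqref{eq:either} it follows that
$$P(A_{j+1}^0)\geq1-8\ep\geq1/2 .$$
The error does not accumulate along the loop, so the size of $M$ plays no role.

In particular $P(A_M^0)\geq1/2$. But $m_M=m_0$. So on $A_M^0$ there is a finite
cycle $z$ in $E_0\cup D_0$ with $w(z)=w(\Gamma_M)$, and this equals $1$ by
\eqref{eq:one}. Hence $A_M^0\subset W_0$, and \eqref{eq:est2} gives
$P(A_M^0)\leq2\ep$. This contradiction proves the theorem. \qed

\end{document}
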